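\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\C{\mathbb{C}}
\def\F{{\cal F}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\ldb{\mathopen{\{\!\!\{}}
\def\rdb{\mathclose{\}\!\!\}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=15pt
\noindent {\LARGE \textbf{Classification of nonlinear second Hamiltonian structures for matrix ODEs}}
\vskip1cm \hfill
\begin{minipage}{13.5cm}
\baselineskip=15pt
{\bf Abstract.} We study non-abelian Poisson brackets compatible with the Lie--Poisson bracket on $N$ matrices, for arbitrary $N$. We prove that every polynomial bracket of this kind has degree at most two, and we list all the homogeneous quadratic ones. They are labelled by rooted forests. The forest with one vertex gives the Odesskii--Rubtsov--Sokolov generalization of the Manakov top, and forests with inner vertices give further bi-Hamiltonian hierarchies. All these hierarchies are shown to be Liouville integrable for every size of the matrices.
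\end{minipage}

\vskip0.8cm
\noindent MSC numbers: 17B80, 17B63, 37J35, 14H70

\section{Introduction}

A system of ODEs whose right-hand sides are non-commutative polynomials in $x_1,\dots,x_N$ makes sense for $m\times m$ matrices of any size. The best known system that is integrable for all $m$ is the matrix Manakov top \cite{man,MikSok}
\begin{equation}\label{man}
x_t=[x^2,u],\qquad u_t=0 .
\end{equation}
Odesskii, Rubtsov and Sokolov \cite{ORS1} extended it to $N$ matrices:
\begin{equation}\label{ors}
\frac{dx_\alpha}{dt}=\sum_{\beta\ne\alpha}\frac{c_\alpha[x_\alpha^2,x_\beta]-c_\beta[x_\alpha,x_\beta^2]}{\lambda_\alpha-\lambda_\beta}.
\end{equation}
They obtained (\ref{ors}) by the bi-Hamiltonian method \cite{magri} from one particular quadratic {\it non-abelian} Poisson bracket. This term refers to brackets whose Hamiltonian operator is built from left and right multiplications.

System (\ref{ors}) is also Hamiltonian for the Lie--Poisson bracket
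\begin{equation}\label{LP}
\{f,g\}_1=\sum_{\alpha=1}^N\tr x_\alpha[\nabla_\alpha f,\nabla_\alpha g],\qquad df=\sum_\alpha\tr(\nabla_\alpha f\,dx_\alpha),
\end{equation}
and the quadratic bracket of \cite{ORS1} is compatible with (\ref{LP}). In this paper we find all homogeneous non-abelian Poisson brackets of degree $d\ge2$ that are compatible with (\ref{LP}). We make no genericity assumptions.
\begin{itemize}
\item For $d\ge3$ there are no nonzero brackets (Theorem 1).
\item For $d=2$ the brackets are given by explicit formulas labelled by rooted forests (Theorem 2). The bracket of \cite{ORS1} corresponds to a single vertex.
\item All the resulting hierarchies are Liouville integrable for every $m$ (Theorem 3).
\end{itemize}
The first system in the list that does not come from the bracket of \cite{ORS1} is
\begin{equation}\label{new}
x_t=[x^2,u]+[x,\,w(u-x)],\qquad w_t=[w,\,ux+xw],\qquad u_t=0 .
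\end{equation}
It appears to be new. It turns into (\ref{man}) for $w=0$, and into the two-component system of \cite[Example 2]{ORS2} for $u=0$.

Non-abelian Poisson brackets are the double Poisson brackets \cite{VdB} on a free algebra. A quadratic one is described by two tensors $r$ and $a$ \cite{ORS1}. The quadratic brackets were classified for $N=2$ in \cite{ORS2}, and for $N=3$, $a=0$ in \cite{Sok}. Further examples are given in \cite{ORS2,ORS3,Zob}, and the Lenard--Magri scheme for (\ref{man}) is developed in \cite{DKV}. In \cite{ORS2} the linear conditions of compatibility with a semisimple linear bracket are treated through Hochschild cohomology, but the Jacobi identity is solved only in special cases. Pencils of linear brackets containing (\ref{LP}) are studied in \cite{FM,OS,Yak}.

\section{Non-abelian brackets compatible with the Lie--Poisson bracket}

Let $\F=\C\langle x_1,\dots,x_N\rangle$. For $U,V\in\F$ we write $\ldb U,V\rdb=\sum P\otimes Q$ if
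$$\{\tr aU,\tr bV\}=\sum\tr(PaQb)$$
for all constant matrices $a,b$. A non-abelian Poisson bracket is a collection of elements $\ldb x_\alpha,x_\beta\rdb\in\F\otimes\F$ that defines a Poisson bracket for every $m$. Its degree is the highest total degree of these elements. For example, $\ldb x_\alpha,x_\beta\rdb_1=\delta_{\alpha\beta}(x_\alpha\otimes1-1\otimes x_\alpha)$. Two Poisson brackets are compatible if all their linear combinations are Poisson.

Traces of different cyclic words are linearly independent for large $m$. One sees this from the monomials with matrix indices $(1,2),(2,3),\dots,(n,1)$. Therefore we may compare coefficients of cyclic words in any identity valid for all $m$.

For two words $U,V$, formula (\ref{LP}) gives
\begin{equation}\label{words}
\{\tr aU,\tr bV\}_1=\sum\tr\big(a\,U_1V_2\,b\,V_1x_\sigma U_2-a\,U_1x_\sigma V_2\,b\,V_1U_2\big).
\end{equation}
The sum is over all $\sigma$ and all factorizations $U=U_1x_\sigma U_2$, $V=V_1x_\sigma V_2$. In particular, for $M=\sum M_{\sigma\tau}x_\sigma x_\tau$ and $M'=\sum M'_{\sigma\tau}x_\sigma x_\tau$ we have
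\begin{equation}\label{quad}
\begin{split}
\{\tr aM,\tr bM'\}_1={}&\sum_{\sigma,\rho,\tau}\big(M_{\sigma\tau}M'_{\sigma\rho}+M_{\rho\tau}M'_{\sigma\tau}-M'_{\sigma\rho}M_{\rho\tau}\big)\tr(ax_\rho bx_\sigma x_\tau)\\
&+\sum_{\sigma,\rho,\tau}M'_{\sigma\rho}M_{\rho\tau}\tr(abx_\sigma x_\rho x_\tau)-(a\leftrightarrow b,\ M\leftrightarrow M'),
\end{split}
\end{equation}
where the last term stands for both sums with the indicated interchange.

A tuple $\xi=(\xi_1,\dots,\xi_N)$ of elements of $\F$ defines the vector field $\dot x_\alpha=\xi_\alpha$ and the skew-symmetric bracket
\begin{equation}\label{lie}
\{f,g\}_2=\{\xi f,g\}_1+\{f,\xi g\}_1-\xi\{f,g\}_1 .
\end{equation}
If (\ref{lie}) satisfies the Jacobi identity, then it is automatically compatible with (\ref{LP}). It does not change when a Hamiltonian field $\dot x_\alpha=[x_\alpha,\nabla_\alpha H]$ is added to $\xi$.

By a {\it marked forest} we mean the following data. The set $\{1,\dots,N\}$ is partitioned into nonempty subsets $C$, which are the vertices of a rooted forest. A vertex without children is called a leaf, and the other vertices are called inner. Every inner vertex must consist of two elements. Let $T_C$ be the union of $C$ and all its descendants, and put
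$$u_C=\sum_{\sigma\in T_C}x_\sigma,\qquad w_C=\sum_{\sigma\in T_C\setminus C}x_\sigma .$$
For each leaf $C$ we choose pairwise distinct numbers $\lambda_\alpha$, $\alpha\in C$, and set
\begin{equation}\label{leaf}
\xi_\alpha=\frac12\sum_{\beta\in C,\ \beta\ne\alpha}\frac{x_\alpha x_\beta+x_\beta x_\alpha}{\lambda_\alpha-\lambda_\beta},\qquad\alpha\in C.
\end{equation}
For each inner vertex $C=\{\alpha,\beta\}$ we choose a number $\kappa_C\ne0$ and one of two polynomials $W_C$, and set
\begin{equation}\label{inner}
\xi_\alpha=-\xi_\beta=\kappa_CW_C,\qquad W_C=w_Cu_C+x_\alpha x_\beta\quad\mbox{or}\quad W_C=u_Cw_C+x_\beta x_\alpha .
\end{equation}

\medskip
{\bf Theorem 1.} Every non-abelian Poisson bracket compatible with (\ref{LP}), homogeneous or not, has degree at most two.

\medskip
{\bf Theorem 2.} For any marked forest, formulas (\ref{lie})--(\ref{inner}) define a Poisson bracket compatible with (\ref{LP}). Every homogeneous quadratic non-abelian Poisson bracket compatible with (\ref{LP}) is obtained in this way.

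\medskip
Denote by $\xi_C$ the part of $\xi$ that moves the matrices $x_\alpha$, $\alpha\in C$, and by $\{\cdot,\cdot\}_C$ the bracket (\ref{lie}) defined by $\xi_C$. The field $\xi_C$ involves only the matrices with indices in $T_C$. It preserves their sum and commutes with their simultaneous conjugation, which is generated by the entries of $u_C$. Hence the entries of $u_C$ and of $x_\sigma$, $\sigma\notin T_C$, are Casimir functions of $\{\cdot,\cdot\}_C$.

\medskip
{\bf Example 1} (inner vertex). Write $x,y,w,u$ for $x_\alpha,x_\beta,w_C,u_C$, so that $u=w+x+y$. Take $\kappa_C=1$ and $W=wu+xy$. The second choice of $W$ reduces to this one by transposition of all matrices. We use $x$, $u$ and the $x_\sigma$ with $\sigma\notin C$ as coordinates. Up to skew-symmetry, the nonzero brackets are
\begin{equation}\label{newbr}
\begin{split}
\ldb x,x\rdb_C&=x\otimes u-u\otimes x+w(x-u)\otimes1-1\otimes w(x-u),\\
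\ldb v,x\rdb_C&=v\otimes u-w\otimes v+wv\otimes1-1\otimes vu,
\end{split}
\end{equation}
where $v=x_\sigma$, $\sigma\in T_C\setminus C$. The terms with a tensor factor $1$ show that the tensor $a$ of \cite{ORS1} is nonzero.

We claim that the map
$$\Phi_h:\quad x\mapsto x+hW,\qquad y\mapsto y-hW,$$
which fixes the other $x_\sigma$, takes $\{\cdot,\cdot\}_1$ to $\{\cdot,\cdot\}_1+h\{\cdot,\cdot\}_C$. Since (\ref{newbr}) is affine in $x$, the claim amounts to the equality $\{\xi_Cf,\xi_Cg\}_1=\xi_C\{f,g\}_C$ for coordinates $f,g$. Both sides vanish unless $f$ and $g$ are entries of $x$. In that case the equality reads
$$\ldb W,W\rdb_1=W\otimes u-u\otimes W+wW\otimes1-1\otimes wW .$$
The matrices $w,x,y$ satisfy the Lie--Poisson relations, so this is (\ref{quad}) for $M=M'=w^2+wx+wy+xy$. The claim follows.

The map $\Phi_h$ is invertible near the origin. Therefore $\{\cdot,\cdot\}_1+h\{\cdot,\cdot\}_C$ satisfies the Jacobi identity for all $h$, and so does $\{\cdot,\cdot\}_C$. Put
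\begin{equation}\label{Linner}
L_C(\lambda,\mu)=\lambda\mu-\lambda y-\mu x-wu=(\lambda-x)(\mu-y)-W .
\end{equation}
If $h(\lambda-\mu)=1$, then $L_C\circ\Phi_h=(\lambda-x)(\mu-y)$. The determinant of this matrix is a Casimir function of (\ref{LP}). Hence $\det L_C(\lambda,\mu)$ is a Casimir function of $\{\cdot,\cdot\}_1+h\{\cdot,\cdot\}_C$ for this value of $h$. For general $\kappa_C$ one replaces $h$ by $h\kappa_C$. For the second choice of $W$ one replaces $wu$ by $uw$ in the definition of $L_C$.

\medskip
{\bf Example 2} (leaf). Up to a Hamiltonian field, (\ref{leaf}) is a linear combination of the fields of Example 1 with $w=0$. So for $\alpha\ne\beta$ in $C$ we get
$$\ldb x_\alpha,x_\beta\rdb_C=\frac{x_\beta\otimes x_\alpha-x_\alpha\otimes x_\beta}{\lambda_\alpha-\lambda_\beta},\qquad
\ldb x_\alpha,x_\alpha\rdb_C=-\sum_{\gamma\ne\alpha}\ldb x_\alpha,x_\gamma\rdb_C .$$
This is the Poisson bracket of \cite[Example 2]{ORS1}. In terms of $G(\lambda)=1+h\sum_{\alpha\in C}x_\alpha/(\lambda-\lambda_\alpha)$, the bracket $\{\cdot,\cdot\}_1+h\{\cdot,\cdot\}_C$ takes the familiar rational Sklyanin form (cf.\ \cite{reysem,ORS3})
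$$\ldb G(\lambda),G(\mu)\rdb=h\,\frac{G(\mu)\otimes G(\lambda)-G(\lambda)\otimes G(\mu)}{\lambda-\mu}.$$
Substituting $a=G(\lambda)^{-1}$, we see that $\det G(\lambda)$ is a Casimir function. Thus the determinant of
\begin{equation}\label{Lleaf}
L_C(\lambda,\mu)=\mu-\sum_{\alpha\in C}\frac{x_\alpha}{\lambda-\lambda_\alpha}
\end{equation}
is a Casimir function of $\{\cdot,\cdot\}_1+h\{\cdot,\cdot\}_C$ for $h=-1/\mu$.

\medskip
{\bf Proof of the first statement of Theorem 2.} We have $\{\cdot,\cdot\}_2=\sum_C\{\cdot,\cdot\}_C$, and each summand is a Poisson bracket compatible with (\ref{LP}). Take vertices $C\ne C'$, ordered so that $C$ is not a descendant of $C'$. The field $\xi_C$ moves only matrices that do not enter $\{\cdot,\cdot\}_{C'}$, and its coefficients are Casimir functions of $\{\cdot,\cdot\}_{C'}$. Hence it preserves this bracket. The Schouten bracket of $\{\cdot,\cdot\}_1$ and $\{\cdot,\cdot\}_{C'}$ is zero. Differentiating it along $\xi_C$, we find that $\{\cdot,\cdot\}_C$ and $\{\cdot,\cdot\}_{C'}$ are compatible. $\square$

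\medskip
The bracket (\ref{lie}) vanishes for $m=1$, so every vector $(\mu_1,\dots,\mu_N)$ is admissible in the sense of \cite{ORS1}. The shift $x_\alpha\to x_\alpha+\mu_\alpha{\rm Id}$ preserves (\ref{LP}). It therefore produces a linear bracket compatible with both $\{\cdot,\cdot\}_1$ and $\{\cdot,\cdot\}_2$. For a forest with one vertex this is the linear bracket used in \cite{ORS1}.

\section{Commuting Hamiltonians and the bound on the degree}

We write $\xi_\alpha\equiv U$ if $\xi_\alpha-U\in[x_\alpha,\F]$. The functions
$$H_{\alpha,k}=\tr(x_\alpha^k\xi_\alpha),\qquad k\ge0,$$
depend only on these congruence classes. We also put $x_0=-(x_1+\dots+x_N)$.

The first part of the next lemma is a cohomological statement of the type considered in \cite{PVdW,ORS2}; see \cite{PS} for a commutative analogue. The second part is a form of the non-commutative Poincar\'e lemma \cite{Konts}.

\medskip
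{\bf Lemma 1.} 1) A homogeneous non-abelian Poisson bracket of degree $d\ge1$ compatible with (\ref{LP}) has the form (\ref{lie}), where all $\xi_\alpha$ are homogeneous of degree $d$.

2) If such a field $\xi$ satisfies $\sum\xi_\alpha=0$ and $\xi_\alpha\equiv0$ for all $\alpha$, then the bracket (\ref{lie}) is zero.

\medskip
{\bf Proof.} 1) Let $\theta_1,\dots,\theta_N$ be matrices with anticommuting entries. Non-abelian $k$-vector fields are linear combinations of traces of words in the $x_\alpha,\theta_\alpha$ that contain $k$ letters $\theta$. The only relations between these traces that hold for all $m$ are the cyclic ones, with signs. Up to sign, the Schouten bracket with (\ref{LP}) is the odd derivation
$$\partial x_\alpha=[x_\alpha,\theta_\alpha],\qquad\partial\theta_\alpha=-\theta_\alpha^2 .$$
Consider the expressions $x_{\sigma_1}\omega_1\cdots x_{\sigma_d}\omega_d$ with $\omega_j\in\C\langle\theta_1,\dots,\theta_N\rangle$. Under the trace, $\partial$ acts on them as the differential of the tensor product $K_{\sigma_1\sigma_2}\otimes\dots\otimes K_{\sigma_d\sigma_1}$. Here $K_{\sigma\tau}$ is $\C\langle\theta_1,\dots,\theta_N\rangle$ with the differential
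$$D\omega=\theta_\sigma\omega+\partial\omega-(-1)^{\deg\omega}\omega\theta_\tau .$$
The operator $\iota(\theta_\rho\omega)=\delta_{\rho\sigma}\omega$ satisfies $\iota D+D\iota=1$ in positive degrees. So the tensor products have no cohomology in positive degrees. Our complex is the space of coinvariants of the cyclic group of order $d$ in their direct sum, so it has the same property. In particular, every closed bivector is exact.

2) Let $\xi_\alpha=[x_\alpha,a_\alpha]$. The element $U=\sum x_\alpha a_\alpha=\sum a_\alpha x_\alpha$ is invariant under cyclic permutation of letters. Hence $a_\alpha=\frac1d\nabla_\alpha\tr U$, and $\xi$ is Hamiltonian. $\square$

\medskip
{\bf Lemma 2.} Let $z,y$ be different generators of a free algebra $\cal G$. Let $U\in\cal G$ be such that $U\notin[z,{\cal G}]$ and $U|_{y=0}\in[z,{\cal G}]$. Suppose that the functions $\tr z^kU$ commute for the sum of the Lie--Poisson brackets of a set of generators containing $y$. Then the part of $U$ linear in $y$ equals $f(z)y$ modulo $[z,{\cal G}]$, where $f$ is a nonzero polynomial.

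\medskip
{\bf Proof.} Let $e\ge1$ be the least degree in $y$ for which the component of $U$ is not in $[z,{\cal G}]$. The part of $\{\tr z^kU,\tr z^lU\}$ of degree $2e-1$ in $y$ involves only this component, and only the bracket of $y$. So we may assume that $U$ is homogeneous of degree $e$ in $y$ and that all other generators are constants.

If $P$ is a nonempty word that neither begins nor ends with $z$, put $\langle z^iPz^j\rangle_{\lambda\mu}=\lambda^i\mu^jP$. Put also $\langle z^i\rangle_{\lambda\mu}=0$ for $i\ge0$. Here $\lambda,\mu$ are commuting indeterminates. If $\sum\tr(z^kPz^lQ)=0$ for all $k,l$, then $\sum\langle P\rangle_{\lambda\mu}\otimes\langle Q\rangle_{\mu\lambda}=0$. To see this, take $k\gg l\gg0$ and collect the cyclic words with two separate long runs of the letter $z$.

Let $U(\lambda)=\langle U\rangle_{\lambda\lambda}$, which is nonzero. By (\ref{words}),
\begin{equation}\label{one}
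\sum\langle U_1V_2\rangle_{\lambda\mu}\otimes\langle V_1yU_2\rangle_{\mu\lambda}
=\sum\langle U_1yV_2\rangle_{\lambda\mu}\otimes\langle V_1U_2\rangle_{\mu\lambda},
\end{equation}
where $U_1yU_2$ and $V_1yV_2$ run through the factorizations of the monomials of $U(\lambda)$ and $U(\mu)$.

Write $U(\lambda)=\sum_Pb_P\,yP$ and $U(\mu)=\sum_QQy\,b'_Q$, where $P,Q$ are words and $b_P,b'_Q$ do not contain $y$. The terms of (\ref{one}) without $y$ in the first factor give $\langle b_Pb'_Q\rangle_{\lambda\mu}=0$ for all $P,Q$.

Let $b_P$ and $b_Q'$ be nonzero. No word of $b_P$ begins with $z$, and no word of $b'_Q$ ends with $z$. If both had positive degree, the product of their leading parts would survive in $\langle b_Pb'_Q\rangle_{\lambda\mu}$. So one of them is a scalar, say $b_P$. Then $\langle b'_Q\rangle_{\lambda\mu}=0$. Since $b'_Q$ does not depend on $\lambda$, it is a scalar too. Thus all words of $U(\lambda)$ begin and end with $y$. For $e=1$ this is the assertion of the lemma.

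Suppose that $e\ge2$. Now write $U(\lambda)=\sum_Pyb_PyP$ and $U(\mu)=\sum_QQyb'_Qy$, again with $b_P,b_Q'$ free of $y$. Choose nonzero $b=b_P$ and $b'=b'_Q$. The terms of (\ref{one}) with one $y$ in the first factor give
$$\langle b'y\rangle_{\lambda\mu}\otimes b+\langle yb\rangle_{\lambda\mu}\otimes b'=y\otimes b'b .$$
Comparing degrees in the second factor, we see that $b$ or $b'$ is a scalar. If $b$ is a scalar, then $\langle b'y\rangle_{\lambda\mu}=0$, whence $b'=0$. If $b'$ is a scalar, then similarly $b=0$. This contradiction shows that $e=1$. $\square$

\medskip
{\bf Lemma 3.} Let $\xi$ be homogeneous of degree $d\ge2$, and let (\ref{lie}) be a Poisson bracket. Then all $H_{\alpha,k}$ commute for (\ref{LP}), and $\sum\xi_\alpha=0$.

\medskip
{\bf Proof.} Let $z$ be an auxiliary constant matrix, and let $R$ be a linear combination of traces of nonempty words in $z$ and the $x_\alpha$. If $R$ is a Casimir function of (\ref{LP}), then $\nabla_\alpha R$ commutes with $x_\alpha$ in the free algebra. So $\nabla_\alpha R\in\C[x_\alpha]$, and $R$ is a combination of traces of powers of single letters. If in addition $R$ vanishes for $m=1$, then $R=0$.

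Suppose that two such combinations $f,g$ satisfy
\begin{equation}\label{lenard}
\{f,\cdot\}_2=\{\xi f,\cdot\}_1,\qquad\{g,\cdot\}_2=\{\xi g,\cdot\}_1,\qquad\{f,g\}_2=0 .
\end{equation}
The two vector fields commute by the Jacobi identity for $\{\cdot,\cdot\}_2$. Hence $\{\xi f,\xi g\}_1$ is a Casimir function of (\ref{LP}). It vanishes for $m=1$, so it is zero. Relations (\ref{lenard}) hold for the Casimir functions $\tr x_\alpha^{k+1}$ and $\tr x_\beta^{l+1}$. This proves the first assertion.

Relations (\ref{lenard}) also hold for $f=\tr z^kx_0$ and $g=\tr z^lx_0$. Indeed, these functions generate simultaneous conjugations by matrices commuting with $z$, and such conjugations commute with $\xi$. So the functions $\tr z^k\eta$ commute, where $\eta=\sum\xi_\alpha$.

Suppose that $\eta\ne0$. The subspaces $x_\sigma=0$ are Poisson for (\ref{LP}), so we may set generators to zero as long as $\eta$ remains nonzero. When this is no longer possible, Lemma 2 applies to $\eta$ and any remaining generator $y$. Since $\eta$ does not contain $z$, it must contain the monomial $y$. This contradicts $d\ge2$. $\square$

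\medskip
There is a unique representation
$$\xi_\alpha\equiv\sum_{j=0}^d x_\alpha^{d-j}M_\alpha^{(j)},$$
where $M_\alpha^{(j)}$ is a combination of words of length $j$ that neither begin nor end with $x_\alpha$. Let $e_\alpha$ be the largest $j$ with $M_\alpha^{(j)}\ne0$, and put $e_\alpha=0$ if $\xi_\alpha\equiv0$. For $e_\alpha\ge1$ write
$$M_\alpha^{(e_\alpha)}=\sum_{\sigma\ne0,\alpha}A^\alpha_\sigma x_\sigma=\sum_{\sigma\ne0,\alpha}x_\sigma B^\alpha_\sigma,\qquad A_0^\alpha=B^\alpha_0=0 .$$
Thus $A^\alpha$ and $B^\alpha$ are nonzero $\F$-valued functions on $\{0,\dots,N\}\setminus\{\alpha\}$.

Put $\nabla_0=0$. For $GL_m$-invariant functions $H,K$ and any $\alpha,\beta\in\{0,\dots,N\}$ we have
\begin{equation}\label{inv}
\{H,K\}_1=\sum_{\sigma\in\Omega}\tr x_\sigma[\nabla_\sigma H-\nabla_\beta H,\ \nabla_\sigma K-\nabla_\alpha K],\qquad\Omega=\{0,\dots,N\}\setminus\{\alpha,\beta\}.
\end{equation}
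To check this, extend the sum to all $\sigma$ and use the relations $\sum x_\sigma=0$ and $\sum[x_\sigma,\nabla_\sigma H]=\sum[x_\sigma,\nabla_\sigma K]=0$.

\medskip
{\bf Lemma 4.} Suppose that all $H_{\alpha,k}$ commute. Let $\alpha\ne\beta$ and $e_\alpha,e_\beta\ge1$. Then the tensor
$$(A^\beta_\sigma-A^\beta_\alpha)\otimes(B^\alpha_\sigma-B^\alpha_\beta)$$
does not depend on $\sigma\in\Omega$. It is zero unless $e_\alpha=e_\beta=1$.

\medskip
{\bf Proof.} Apply (\ref{inv}) to $H_{\alpha,k}$ and $H_{\beta,l}$ with $k\gg l\gg0$. The powers $p=x_\alpha^{k+d-e_\alpha}$ and $q=x_\beta^{l+d-e_\beta}$ are not differentiated. Collect the cyclic words $pqV$ in which $V$ neither begins with $x_\beta$ nor ends with $x_\alpha$. The lower terms $M^{(j)}_\alpha$ and $M^{(j)}_\beta$ give longer runs, so they do not contribute. We obtain
$$\sum_{\sigma\in\Omega}(A^\beta_\sigma-A^\beta_\alpha)\,x_\sigma\,(B^\alpha_\sigma-B^\alpha_\beta)\in x_\beta\F+\F x_\alpha .$$
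No word of $A^\beta_\sigma$ begins with $x_\beta$, and no word of $B^\alpha_\sigma$ ends with $x_\alpha$. So the sum vanishes once the middle letter is reduced modulo $x_\beta$ if $e_\beta=1$, and modulo $x_\alpha$ if $e_\alpha=1$. The letters $x_\sigma$, $\sigma\in\Omega$, are linearly independent modulo either one of $x_\alpha,x_\beta$. Modulo both, their only relation is $\sum_\Omega x_\sigma=0$. $\square$

\medskip
{\bf Proof of Theorem 1.} The top homogeneous part of a Poisson bracket compatible with (\ref{LP}) is again such a bracket. By Lemmas 1 and 3 it suffices to prove the following claim: if $\xi$ is homogeneous of degree $d\ge3$, all $H_{\alpha,k}$ commute and $\sum\tr\xi_\alpha=0$, then $\xi_\alpha\equiv0$ for all $\alpha$. We use induction on $N$. The case $N=1$ is obvious.

First we show that $e_\gamma\le1$ for some $\gamma$. Assume the contrary. Among the nonempty level sets of all the functions $A^\alpha,B^\alpha$ that do not contain $0$, choose a set $J$ of least cardinality. Let it be a level set of $B^\alpha$; the case of $A^\alpha$ is symmetric. Take $\beta\in J$. By Lemma 4, $A^\beta_\sigma=A^\beta_\alpha$ for all $\sigma\notin J$. Since $0\notin J$, the function $A^\beta$ vanishes outside $J$. So it has a nonempty level set inside $J\setminus\{\beta\}$, contrary to the choice of $J$.

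Thus $\xi_\gamma\equiv x_\gamma^{d-1}\ell$ for some $\gamma$ and some linear form $\ell$. After setting $x_\gamma=0$, the remaining $\xi_\alpha$ satisfy the assumptions of the claim. By induction, $\xi_\alpha|_{x_\gamma=0}\equiv0$ for $\alpha\ne\gamma$. By Lemma 2, the part of $\xi_\alpha$ linear in $x_\gamma$ is congruent to $c_\alpha x_\alpha^{d-1}x_\gamma$, where $c_\alpha\ne0$ unless $\xi_\alpha\equiv0$.

Since $d\ge3$, the function $\tr\xi_\gamma$ has no terms linear in $x_\gamma$. Hence $\sum_{\alpha\ne\gamma} c_\alpha\tr x_\alpha^{d-1}x_\gamma=0$, and all $c_\alpha$ vanish. So $\xi_\alpha\equiv0$ for $\alpha\ne\gamma$. Finally, $\tr x_\gamma^{d-1}\ell=0$, which gives $\ell=0$. $\square$

\section{Quadratic brackets}

In this section $d=2$ and (\ref{lie}) is a Poisson bracket.

For any $\beta\in\{0,\dots,N\}$ the letters $x_\sigma$, $\sigma\in\{0,\dots,N\}\setminus\{\beta\}$, generate $\F$ freely. We call them the {\it $\beta$-generators}. The gradients with respect to them are $\nabla_\sigma-\nabla_\beta$. By (\ref{inv}) with $\alpha=\beta$, the bracket of invariant functions has the Lie--Poisson form in these generators.

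For $\alpha\ne0,\beta$ we write, in the $\beta$-generators,
\begin{equation}\label{Ml}
\xi_\alpha\equiv M+x_\alpha\ell+cx_\alpha^2,\qquad M=\sum_{\sigma,\tau\in\Omega}M_{\sigma\tau}x_\sigma x_\tau,\qquad\ell=\sum_{\sigma\in\Omega}\ell_\sigma x_\sigma .
\end{equation}
Here $M\ne0$ exactly when $e_\alpha=2$. Let $S_\alpha^\beta\subset\Omega$ be the set of indices that occur in $M$ or $\ell$. Define an equivalence relation on $\{0,\dots,N\}\setminus\{\alpha\}$ by putting $\sigma\sim_\alpha\tau$ if $\nabla_\sigma H_{\alpha,k}=\nabla_\tau H_{\alpha,k}$ for all $k$. Then $S_\alpha^\beta$ is the complement of the equivalence class of $\beta$.

\medskip
{\bf Lemma 5.} If $M_{\sigma\tau}\ne0$, then $\ell_\sigma=\ell_\tau=M_{\sigma\tau}$. If $M\ne0$, then the same indices occur in $M$ and in $\ell$.

\medskip
{\bf Proof.} Consider $\{H_{\alpha,2},H_{\alpha,1}\}_1$. Differentiation with respect to $x_\alpha$ contributes $\tr(x_\alpha\ell x_\alpha^2M-x_\alpha^2\ell x_\alpha M)$. The other terms of degree three in $x_\alpha$ are given by (\ref{quad}). The coefficient of $\tr(x_\alpha^2x_\rho x_\alpha x_\sigma x_\tau)$ yields
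$$M_{\sigma\tau}(M_{\sigma\rho}+M_{\rho\tau})-M_{\sigma\rho}M_{\rho\tau}=M_{\sigma\tau}\ell_\rho .$$
Let $M_{\sigma\tau}\ne0$. Taking $\rho=\sigma$ and $\rho=\tau$, we get the first assertion. Taking an index $\rho$ that does not occur in $M$, we get $\ell_\rho=0$. $\square$

\medskip
{\bf Lemma 6.} For different $\alpha,\beta\in\{1,\dots,N\}$ one of the following holds.
\begin{enumerate}
\item[(i)] $S_\alpha^\beta\cap S_\beta^\alpha=\emptyset$.
\item[(ii)] We have $\xi_\alpha\equiv\sum_{\sigma=1}^N\nu_{\alpha\sigma}x_\alpha x_\sigma$ and $\xi_\beta\equiv\sum_{\sigma=1}^N\nu_{\beta\sigma}x_\beta x_\sigma$, where $\nu_{\alpha\beta}\nu_{\beta\alpha}\ne0$ and
\begin{equation}\label{nu}
\nu_{\alpha\sigma}\nu_{\beta\sigma}=\nu_{\alpha\sigma}\nu_{\beta\alpha}+\nu_{\alpha\beta}\nu_{\beta\sigma},\qquad\sigma\ne\alpha,\beta .
\end{equation}
\item[(iii)] We have $\xi_\alpha\equiv\kappa W+cx_\alpha^2$ and $\xi_\beta\equiv\kappa'W+c'x_\beta^2$ with $\kappa\kappa'\ne0$. Here $W$ is $wu+x_\alpha x_\beta$ or $uw+x_\beta x_\alpha$, where $u=w+x_\alpha+x_\beta$ and $w$ is the sum of the $x_\sigma$ over a nonempty subset of $\{1,\dots,N\}\setminus\{\alpha,\beta\}$.
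\end{enumerate}

{\bf Proof.} Write $\xi_\alpha$ in the $\beta$-generators as in (\ref{Ml}). Write $\xi_\beta$ in the $\alpha$-generators in the same way, with $M',\ell'$ in place of $M,\ell$. If $e_\alpha=0$ or $e_\beta=0$, then (i) holds.

If $e_\alpha=e_\beta=1$, then by Lemma 4 the product $\ell_\sigma\ell'_\sigma=(\nu_{\alpha\sigma}-\nu_{\alpha\beta})(\nu_{\beta\sigma}-\nu_{\beta\alpha})$ is constant on $\Omega$. Here $\nu_{\alpha0}=\nu_{\beta0}=0$, so the constant is $\nu_{\alpha\beta}\nu_{\beta\alpha}$. We get (i) if it is zero, and (ii) otherwise.

If $e_\alpha=2$ and $e_\beta=1$, then Lemma 4, applied in both orders, gives $\ell'_\rho M_{\rho\tau}=M_{\sigma\rho}\ell'_\rho=0$. By Lemma 5 we get (i). The case $e_\alpha=1$, $e_\beta=2$ is the same.

Let $e_\alpha=e_\beta=2$. By Lemma 4,
\begin{equation}\label{fl}
M'_{\sigma\rho}M_{\rho\tau}=M_{\sigma\rho}M'_{\rho\tau}=0\qquad\mbox{for all }\sigma,\rho,\tau\in\Omega .
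\end{equation}
By (\ref{inv}), the part of $\{H_{\alpha,k},H_{\beta,l}\}_1$ that comes from $M$ and $M'$ is (\ref{quad}) with $a=x_\alpha^k$, $b=x_\beta^l$ and indices in $\Omega$. Take $k\gg l\gg0$. Collect the cyclic words $x_\alpha^kUx_\beta^lV$ with $\deg U=1$, $\deg V=2$ in which the two long runs have lengths exactly $k$ and $l$. The forms $\ell,\ell'$ do not contribute. The letter $U$ is taken modulo $x_\alpha$ and $x_\beta$, while each letter of $V$ is taken modulo only one of them. As in Lemma 4, we conclude that
\begin{equation}\label{const}
M_{\sigma\tau}M'_{\sigma\rho}+M_{\rho\tau}M'_{\sigma\tau}=M_{\sigma\tau}M'_{\sigma\tau}.
\end{equation}
Indeed, the left-hand side does not depend on $\rho$, and by (\ref{fl}) the right-hand side is its value at $\rho=\tau$. The same identity holds with $M$ and $M'$ interchanged.

Suppose that (i) fails. By Lemma 5, some index occurs in both $M$ and $M'$. By (\ref{fl}), it is a last index in both or a first index in both. Our equations are invariant under transposition of both matrices, so we may assume that it is a last index $\tau$.

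If $M_{\rho\tau}\ne0$ and $M'_{\sigma\tau}\ne0$, then (\ref{fl}) and (\ref{const}) give $M_{\sigma\tau}=M_{\rho\tau}$. In the same way, $M'_{\rho\tau}=M'_{\sigma\tau}$. Hence, after rescaling, the $\tau$-th columns of $M$ and $M'$ are both equal to the characteristic function of a nonempty set $I\subset\Omega$. Put $J=\Omega\setminus I$. By (\ref{fl}), $\tau\in J$. For $\sigma\in I$ and $\rho\in J$, equation (\ref{const}) gives $M'_{\sigma\rho}=1$, and likewise $M_{\sigma\rho}=1$. All other entries vanish by (\ref{fl}).

So $M$ and $M'$ are nonzero multiples of $(\sum_Ix_\sigma)(\sum_Jx_\rho)$. By Lemma 5, $\ell$ and $\ell'$ are the same multiples of $\sum_\Omega x_\sigma=-x_\alpha-x_\beta$. Let $w$ be the sum over that one of the sets $I,J$ which does not contain $0$. The sum over the other set is $-(w+x_\alpha+x_\beta)$, and we arrive at (iii). $\square$

\medskip
{\bf Proof of the second statement of Theorem 2.} By Lemma 1 the bracket has the form (\ref{lie}). Put $T_\alpha=\{\alpha\}\cup S_\alpha^0$. In cases (ii) and (iii) of Lemma 6 we have $T_\alpha=T_\beta$. In case (i) one of the two disjoint sets does not contain $0$, say $0\notin S_\beta^\alpha$. Then $0\sim_\beta\alpha$, so $\alpha\notin T_\beta$ and $S_\beta^0=S_\beta^\alpha$. By (i), all elements of $T_\beta$ are $\sim_\alpha$-equivalent to $\beta$. Therefore $T_\beta\subset T_\alpha\setminus\{\alpha\}$ or $T_\beta\cap T_\alpha=\emptyset$.

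It follows that any two of the sets $T_\alpha$ are nested or disjoint, and that $\beta\in T_\alpha$ implies $T_\beta\subset T_\alpha$. Group the indices with the same set $T_\alpha$ into classes $C$, and denote this common set by $T_C$. Inclusion of the sets $T_C$ makes the classes into a rooted forest, in which $T_C$ is the union of $C$ and its descendants.

Two elements of one class satisfy (ii) or (iii). Suppose that $\alpha,\beta\in C$ satisfy (iii). Then $e_\alpha=2$, so $\alpha$ is related by (iii) to every other element of $C$. But $\beta$ is the only index in $S_\alpha^0$ such that the square of the corresponding letter is absent from $\xi_\alpha$. Hence $C=\{\alpha,\beta\}$.

It remains to use the relation $\sum\tr\xi_\alpha=0$. We treat the classes in order of decreasing $|T_C|$, and assume that $\sum_{\alpha\in C'}\tr\xi_\alpha=0$ for each class $C'$ treated before $C$. For the later classes $C'$ we have $T_{C'}\cap C=\emptyset$. Therefore all terms of $\sum_{\alpha\in C}\tr\xi_\alpha$ that contain a letter with index in $C$ must cancel.

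If $C$ is a pair of type (iii), this gives $\kappa'=-\kappa$ and $c=c'=0$. We obtain (\ref{inner}) up to congruence.

Otherwise $C$ has one element, or all its pairs are of type (ii). For $\alpha\in C$ and $\sigma\in T_C\setminus C$, the term $\tr x_\alpha x_\sigma$ would occur in $\tr\xi_\alpha$ by Lemma 5, and it would occur in no other summand. So $T_C=C$, and $C$ is a leaf. In particular, $\xi_\alpha\equiv\sum_{\beta\in C}\nu_{\alpha\beta}x_\alpha x_\beta$. The cancellation gives $\nu_{\alpha\alpha}=0$ and $\nu_{\beta\alpha}=-\nu_{\alpha\beta}$. Now (\ref{nu}) becomes $\nu_{\alpha\beta}^{-1}=\nu_{\alpha\sigma}^{-1}-\nu_{\beta\sigma}^{-1}$ for distinct $\alpha,\beta,\sigma\in C$. Hence $\nu_{\alpha\beta}=1/(\lambda_\alpha-\lambda_\beta)$, and we obtain (\ref{leaf}) up to congruence.

In both cases $\sum_{\alpha\in C}\tr\xi_\alpha=0$, so we can pass to the next class. In the end $\xi$ is congruent, component by component, to the field of a marked forest. The components of both fields sum to zero. By Lemma 1 they define the same bracket. $\square$

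\section{Integrable hierarchies}

Fix a marked forest. The functions $\tr x_\beta^{k+1}$ are Casimir functions of (\ref{LP}), so (\ref{lie}) gives the bi-Hamiltonian flows
\begin{equation}\label{hier}
\frac{df}{dt_{\beta,k}}=\frac1{k+1}\{\tr x_\beta^{k+1},f\}_2=\{H_{\beta,k},f\}_1 .
\end{equation}
They commute, because $\{\tr x_\alpha^k,\tr x_\beta^l\}_2=0$. The cubic systems of the hierarchy are
$$\frac{dx_\alpha}{dt}=[x_\alpha,\nabla_\alpha K],\qquad K=\sum_\beta c_\beta\tr x_\beta\xi_\beta .$$
For a forest with one vertex this is (\ref{ors}).

\medskip
{\bf Example 3.} Let $N=3$, and let the forest consist of an inner vertex and a leaf with one element. In the notation of Example 1, the Hamiltonian $\frac12\tr x^2$ and the bracket (\ref{newbr}) give system (\ref{new}). Comparing powers of $\lambda$ and $\mu$, one checks that the matrix (\ref{Linner}) satisfies
$$\frac{dL_C}{dt}=L_C\,x(u-\mu)-\big((u-\mu)x+[x,w]\big)L_C .$$
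The spectral curve $\det L_C(\lambda,\mu)=0$ has bidegree $(m,m)$.

\medskip
{\bf Theorem 3.} For any marked forest and any $m$, the flows (\ref{hier}) have $Nm(m+1)/2$ independent polynomial first integrals that commute with respect to both brackets. The generic symplectic leaves of (\ref{LP}) have dimension $Nm(m-1)$ and codimension $Nm$, so the flows are Liouville integrable.

\medskip
{\bf Proof.} We use the functions $\tr x_\alpha^k$ and the determinants of the following matrices $L(\lambda,\mu)$:
\begin{enumerate}
\item[(a)] the matrices $L_C$ of Examples 1 and 2;
\item[(b)] the matrices $\mu-\sum_{j=1}^ru_{C_j}/(\lambda-j)$, where $C_1,\dots,C_r$ are all the children of one inner vertex, or all the roots;
\item[(c)] the matrix $\mu+x_0-\lambda\,{\rm diag}(1,\dots,m)$.
\end{enumerate}

{\it Commutativity.} We know that functions of $u_C$ and of the $x_\sigma$, $\sigma\notin T_C$, are Casimir functions of $\{\cdot,\cdot\}_C$. The same is true for any invariant function $f$ of the $x_\sigma$, $\sigma\in T_C\setminus C$. Indeed, $\xi_Cf=0$. The field $\{f,\cdot\}_1$ moves only these matrices and preserves their sum, so it commutes with $\xi_C$.

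Consequently $\det L_C$ is a Casimir function of $\{\cdot,\cdot\}_{C'}$ for all $C'\ne C$. By Examples 1 and 2, it is a Casimir function of $\{\cdot,\cdot\}_1+h\{\cdot,\cdot\}_2$, where $h$ is a non-constant function of $(\lambda,\mu)$. For the same reasons, the determinants (b) and (c) are Casimir functions of $\{\cdot,\cdot\}_2$.

Casimir functions of two different members of a pencil commute for all its members. By continuity in $(\lambda,\mu)$, the determinants (a) commute with all our functions. The functions $\tr x_\alpha^k$ also commute with all of them, so all our functions are first integrals of (\ref{hier}).

It remains to consider the first bracket of two determinants of types (b), (c). For one matrix (b), commutativity follows from Example 2 applied to the $u_{C_j}$. For the matrix (c), it is the argument shift theorem \cite{man,MF}. For two different matrices, one determinant is an invariant function of some set of the $x_\sigma$, and the other depends on this set at most through its sum. Such functions commute.

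{\it Independence.} We expand our polynomials at a generic point $x^0$ where all the matrices are diagonal, and put $x_\alpha=x^0_\alpha+\varepsilon_\alpha$. It suffices to find $Nm(m+1)/2$ of them whose lowest non-constant terms are algebraically independent. The linear terms of $\tr x_\alpha^k$, $1\le k\le m$, form a basis of the linear forms in the $Nm$ diagonal entries of the $\varepsilon_\alpha$.

At $x^0$ each matrix $L$ is diagonal, with entries $f_1(\lambda,\mu),\dots,f_m(\lambda,\mu)$. Call a point $P=(\lambda,\mu)$ an {\it $ij$-node} if $f_i(P)=f_j(P)=0$ and the other $f_k(P)$ are nonzero. Let $L'$ be the part of $L(P)$ linear in $\varepsilon$. The expansion of $\det L(P)$ starts with a nonzero multiple of
\begin{equation}\label{node}
L'_{ii}L'_{jj}-L'_{ij}L'_{ji}.
\end{equation}
Here $L'_{ii}$ and $L'_{jj}$ depend only on diagonal entries, and $L'_{ij}$ is a linear form in the vector $v=((\varepsilon_\alpha)_{ij})\in\C^N$.

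Fix $i\ne j$ and put $\delta_\alpha=(x^0_\alpha)_{ii}-(x^0_\alpha)_{jj}$. The vector $v=\delta$ is tangent to the orbit of simultaneous conjugation. So the forms $L'_{ij}$ of types (a) and (b) vanish on $\delta$. We claim that their common kernel is the line $\C\delta$. We prove the corresponding statement for each subtree, starting from the leaves.

For a leaf $C$ there are $|C|-1$ nodes, given by the simple zeros of $\sum_C\delta_\alpha/(\lambda-\lambda_\alpha)$. If $\sum_Cv_\alpha/(\lambda-\lambda_\alpha)$ vanishes at all of them, then $v$ is proportional to $\delta$ on $C$.

A matrix (b) has $r-1$ nodes. Suppose that $v$ is proportional to $\delta$ on each $T_{C_j}$. The same argument shows that the $r$ coefficients of proportionality are equal.

Let $C=\{\alpha,\beta\}$ be an inner vertex. Subtracting a multiple of $\delta$, we may assume that $v=0$ on $T_C\setminus C$. The curves $f_i=0$ and $f_j=0$ are generic hyperbolas with asymptotes parallel to the axes, so there are two nodes. For the matrix (\ref{Linner}) we have
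$$L'_{ij}=-(\mu+w^0_{ii})\,v_\alpha-(\lambda+w^0_{ii})\,v_\beta .$$
Since $L_C(\lambda,\lambda)=(\lambda+w)(\lambda-u)$, the point $(-w^0_{ii},-w^0_{ii})$ lies on the curve $f_i=0$ and not on the curve $f_j=0$. Three different points of a smooth conic are not collinear. Hence the two forms are independent, and $v_\alpha=v_\beta=0$. For the second choice of $W_C$ the roles of $i$ and $j$ are interchanged. This proves the claim.

The matrix (c) has one node. Its form $-\sum v_\alpha$ does not vanish on $\delta$. Altogether we have $N$ nodes, and their forms $L'_{ij}$ are linearly independent. By symmetry, so are the forms $L'_{ji}$. Different pairs $\{i,j\}$ involve different off-diagonal variables. Therefore the $Nm(m-1)/2$ polynomials (\ref{node}) and the $Nm$ diagonal entries are algebraically independent. $\square$

\section{Conclusions and outlook}

Homogeneous nonlinear non-abelian brackets compatible with (\ref{LP}) are assembled from two elementary pieces: the bracket of \cite{ORS1}, and the bracket (\ref{newbr}) together with its transpose. The first piece can stand only at a leaf, while the second can be nested to any depth.

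Theorems 1 and 2 also determine the top part of any non-homogeneous nonlinear bracket compatible with (\ref{LP}). We have not classified the linear terms that can be added to it. Two other problems are left open. One is to replace (\ref{LP}) by the linear bracket of a non-commutative semisimple algebra, as in \cite{ORS2}. The other is to require the Jacobi identity only for $GL_m$-invariant functions. In that setting our proof of the relation $\sum\xi_\alpha=0$ does not apply, so the list may be longer.

\end{document}
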